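\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title{Segal's theorem for real flag manifolds}
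\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spaces of real rational curves on an arbitrary real flag manifold have the integral homology of the corresponding spaces of continuous maps, through a range that grows linearly with the degree. A Matsuki flow on holomorphic discs lets us exchange the closed real orbit for the open orbit of the symmetric subgroup. On the symmetric side a curve is governed by a divisor in the upper half-plane, and the theorem follows from the fusion of such divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The subject of this paper is the topology of spaces of real rational curves on the flag manifolds of a real semisimple group $G_\bR$. We establish two results:
\begin{enumerate}
\item A \emph{real-symmetric correspondence for discs}: a holomorphic disc whose boundary lies in the open orbit of the symmetric subgroup flows to one half of a real rational curve.
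\item An extension of \emph{Segal's theorem} \cite{S} on spaces of rational functions to all real flag manifolds.
\end{enumerate}
The first carries an idea of Chen and Nadler \cite{CN} over from loops to discs, and it supplies the geometry for the second. We begin with the classical results, then state the theorems and give examples.

\subsection{Spaces of rational curves}
Segal \cite{S} proved that the space of based holomorphic maps $\bP^1\to\bP^n$ of degree $d$ approximates the space of continuous maps, through a range that tends to infinity with $d$. After work of Guest \cite{G} and Kirwan \cite{Ki}, the theorem was extended in homology to all complex flag manifolds by Boyer, Hurtubise, Mann and Milgram \cite{BHMM}.

Segal also treated real rational functions, whose topology had been asked about by Brockett \cite{Br}. Their components are indexed by pairs $(p,q)$, where $p+q$ is the degree and $p-q$ is the Cauchy index. The approximation theorem holds for them as $\min(p,q)\to\infty$. Real projective spaces were studied in \cite{GKY,Mos}. Real Grassmannians and Lagrangian Grassmannians arise in the theory of linear systems \cite{BD}. As far as we know, the problem has remained open for general real flag manifolds.

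The proofs in the complex case record the points at which a curve leaves the open Bruhat cell, and then move these points around the plane. For a real curve some of the points are confined to the real axis, and the method breaks down.

\subsection{Real flag manifolds}
Let $G$ be a connected complex semisimple group defined over $\bR$, and let $G_\bR$ be the identity component of its real points. Fix a proper parabolic subgroup $P$ defined over $\bR$. Put $Y=G/P$, with base point $y_0$ and real locus $Y_\bR$.

Let $K_c\subset G_\bR$ be a maximal compact subgroup, and $K\subset G$ its complexification. Then $Y_\bR$ is a single $K_c$-orbit, and $X=Ky_0$ is open in $Y$:
\[
\xymatrix{Y_\bR=G_\bR y_0=K_cy_0\ \ar@{^(->}[r]&\ X=Ky_0\ \ar@{^(->}[r]&\ Y.}
\]
The closed $G_\bR$-orbit $Y_\bR$ and the open $K$-orbit $X$ are partners under the Matsuki correspondence \cite{M,MUV}. The complement of $X$ is a divisor
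\[
D=Y\setminus X=D_1\cup\dots\cup D_r,
\]
with irreducible components $D_i$. Unlike a Schubert divisor, it has no real points.

Let $\Map$ be the space of continuous maps $f:\bP^1\to Y$ that commute with complex conjugation and satisfy $f(\infty)=y_0$. Let $\Rat\subset\Map$ be the subspace of holomorphic maps. Write $\Delta\subset\bP^1$ for the closed disc formed by the upper half-plane, the real axis and $\infty$. A map $f\in\Map$ is determined by its restriction
\[
f:(\Delta,\partial\Delta,\infty)\to(Y,Y_\bR,y_0).
\]
Its \emph{degree} is the vector $d=(d_1,\dots,d_r)\in\bZ^r$ of intersection numbers of this disc with the $D_i$. We denote by $\Rat_d\subset\Map_d$ the subspaces of degree $d$.

\begin{thm}[Theorem \ref{main} below]\label{intro main}
There are constants $C_1,C_2$, depending only on $G_\bR$ and $P$, such that the inclusion induces an isomorphism
\[
H_j(\Rat_d;\bZ)\xrightarrow{\ \sim\ }H_j(\Map_d;\bZ)
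\]
whenever $d_i\geq C_1j+C_2$ for all $i$.
\end{thm}

The space $\Map$ is the homotopy fiber of $\Omega Y_\bR\to\Omega Y$, so the right hand side belongs to classical homotopy theory. Segal's example shows that the hypothesis is needed for every $i$.

\begin{remark}
The theorem is about homology, and we make no claim about homotopy groups. We have not optimized the constants. In the cases known before, the earlier papers give explicit ranges.
\end{remark}

\subsection{Relation to Matsuki duality}
Chen and Nadler \cite{CN} refine the affine Matsuki correspondence \cite{N} by a flow on the affine Grassmannian, which retracts each orbit of the complex symmetric loop group onto its intersection with the dual real orbit. They also uniformize real bundles at a pair of conjugate points, regarded as a single point of the upper half-plane. Real questions thereby become complex ones; see also \cite{CN2}.

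We follow the same plan. Let $\calH$ be the space of smooth maps $f:\Delta\to Y$, holomorphic in the interior, with $f(\partial\Delta)\subset X$ and $f(\infty)=y_0$. No reality condition is imposed. By Schwarz reflection, $\Rat$ is the subspace of $\calH$ where $f(\partial\Delta)\subset Y_\bR$.

\begin{thm}[Theorem \ref{flow} below]\label{intro flow}
There is a deformation retraction of $\calH$ onto $\Rat$ that moves each disc within its orbit under the group of holomorphic maps $\Delta\to K$. In particular, it preserves the divisors $f^*D_i$.
\end{thm}

On the symmetric side, discs can be cut and glued along any line that avoids $f^*D$. This gives a topological monoid $A$, weakly equivalent to $\calH$, whose group completion is $\Map$. A dimension count for jets bounds the bar homology of $A$. The monoid is not commutative: as one point of the divisor passes another, it is twisted by the component group of the stabilizer of $y_0$ in $K$. That group is abelian, and this is what makes the twisting harmless when all the $d_i$ are large.

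\subsection{Examples}
\subsubsection{Grassmannians}
Let $Y_\bR$ be the Grassmannian of $p$-planes in $\bR^{m+p}$, with $m+p\geq3$. Then $D$ is the irreducible divisor of planes on which the quadratic form degenerates, and $d$ is the usual degree. The space $\Rat_d$ consists of the real $p\times m$ rational matrices of McMillan degree $d$ that vanish at $\infty$. Theorem \ref{intro main} identifies its stable integral homology.

\subsubsection{Lagrangian Grassmannians}
For $G_\bR=\mathrm{Sp}_{2n}(\bR)$ and the Siegel parabolic, we have $r=2$ and we obtain real symmetric rational matrices. Here $d_1+d_2$ is the degree and $d_1-d_2$ is the Cauchy index, up to sign. The case $n=1$ is Segal's.

\subsubsection{Complete flags}
For complete flags in $\bR^n$ with $n\geq3$, the vector $d$ is the usual multidegree. The group $\pi_2(Y,Y_\bR)$ is an extension of $\pi_1(Y_\bR)$, which has order $2^n$, by $\pi_2(Y)$. The degree map onto $\bZ^{n-1}$ sends $\pi_2(Y)$ isomorphically to $2\bZ^{n-1}$, so its kernel has order two. Hence $\Rat_d$ has exactly two components once all $d_i$ are large.

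\subsubsection{Complex groups}
If $G_\bR$ is a complex group regarded as a real one, then $\Rat$ is the space of based holomorphic maps $\bP^1\to Y_\bR$. We recover the theorem of \cite{BHMM}, with unspecified constants.

\subsection{Other sources}
Several of our tools are borrowed. Gauged holomorphic discs and their uniformization appear in \cite{Do,W}. Discs with boundary on a homogeneous Lagrangian are studied in \cite{EL} through their intersections with the complement of the open orbit. The computation of $BA$ follows Segal's scanning method, in the form given in \cite{GRW}. The passage from bar homology to stability adapts arguments of Ellenberg, Venkatesh and Westerland \cite{EVW} and Randal-Williams \cite{RW} for Hurwitz spaces; compare \cite{LL} for several colors.

\subsection{Organization}
Section \ref{s:orbits} collects facts about the orbits $Y_\bR$ and $X$. Section \ref{s:flow} introduces gauged maps and proves Theorem \ref{intro flow}. In Section \ref{s:fusion} we construct the monoid $A$ and find its classifying space, and in Section \ref{s:bar} we bound its bar homology. Section \ref{s:central} produces central elements. Theorem \ref{intro main} is proved in Section \ref{s:stability}.

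\section{Real and symmetric orbits on $Y$}\label{s:orbits}
This section records what we need about $Y_\bR\subset X\subset Y$. Homology has integer coefficients throughout. We write $e_i$ for the basis vectors of $\bZ^r$, and $|d|=\sum d_i$.

\subsection{The open orbit}
The group $K_c$ is transitive on $Y_\bR$, by \cite[\S14]{BT} and the Iwasawa decomposition. Put $M=K\cap P$, $M_c=K_c\cap P$ and $\pi=\pi_0(M)$.

\begin{lemma}\label{orbits}
\begin{enumerate}
\item The orbit $X=K/M$ is open in $Y$ and affine.
\item The group $\pi$ is an elementary abelian $2$-group.
\item There is a smooth map $\xi:X\to i\fk_c$, vanishing on $Y_\bR$, such that $\exp(-\xi(x))x\in Y_\bR$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tangent space of $X$ at $y_0$ is the complex span of that of $Y_\bR$, so $X$ is open. Let $\theta$ be the Cartan involution and $L=P\cap\theta P$, a real Levi subgroup of $P$. Then $M=K\cap L$ is stable under the conjugation of $K$ that fixes $K_c$. Thus $M$ is reductive with maximal compact subgroup $M_c$, and $X$ is affine.

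The group $M_c$ is also a maximal compact subgroup of $L\cap G_\bR$, which is open in $L(\bR)$. So $\pi$ embeds in $\pi_0(L(\bR))$, an elementary abelian $2$-group by \cite[\S14]{BT}.

Let $\mathfrak q$ be the orthogonal complement of $\mathfrak m_c$ in $\fk_c$. Mostow's theorem \cite{Mo} says that $(k,v)\mapsto k\exp(v)y_0$ is a diffeomorphism $K_c\times_{M_c}i\mathfrak q\to X$. Define $\xi(k\exp(v)y_0)=\mathrm{Ad}_kv$.
\end{proof}

By (3), $Y_\bR$ is a deformation retract of $X$. By (1), $D$ has pure codimension one. Each $D_i$ is $K$-stable because $K$ is connected.

\subsection{Contact with the boundary}
Give $D$ its reduced structure. Let $\nu(k)$ be the complex codimension of the jet scheme $J_{k-1}(D)$ in $J_{k-1}(Y)$. A holomorphic germ has contact of order at least $k$ with $D$ exactly when its $(k-1)$-jet lies in $J_{k-1}(D)$.

\begin{lemma}\label{contact}
There is $c>0$ such that $\nu(k)\geq ck$ for all $k\geq 1$. Also $\nu(k)\geq\min(k,2)$.
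\end{lemma}
\begin{proof}
Musta\c t\u a \cite{Mu} proved that $\inf_k\nu(k)/k$ is the log canonical threshold of $(Y,D)$, which is positive. The function $\nu$ is nondecreasing, and $\nu(1)=1$. Finally $\nu(2)=2$, since $J_1(D)$ has codimension two over the smooth locus of $D$, and the singular locus has codimension at least two in $Y$.
\end{proof}

\section{The Matsuki flow on discs}\label{s:flow}
Here we prove Theorem \ref{intro flow}, and then replace $\calH$ by a space of solutions to a local equation. Spaces of smooth objects carry the $C^\infty$ topology.

\subsection{Gauged maps}
\begin{definition}
A \emph{gauged map} on a region $\Sigma\subset\bP^1$ is a pair $\psi=(\alpha,f)$, where $\alpha\in\Omega^{0,1}(\Sigma,\fk)$ and $f:\Sigma\to Y$ is smooth, such that
\begin{equation}\label{equation}
\dbar f+\alpha\cdot f=0.
\end{equation}
The pair $(0,y_0)$ is called \emph{trivial}. We say $\psi$ is \emph{trivial along} a line if it agrees with $(0,y_0)$ to infinite order there.
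\end{definition}

A smooth map $g:\Sigma\to K$ acts by $g\cdot(\alpha,f)=(g\alpha g^{-1}-\dbar g\,g^{-1},gf)$. Locally every $\alpha$ can be gauged to zero. So if $\Sigma$ is connected and $f(\Sigma)\not\subset D$, there are gauge invariant effective divisors $f^*D_i$ on the interior of $\Sigma$. We call their sum the \emph{divisor} of $\psi$.

Let $\calV$ be the space of gauged maps on $\Delta$ with $f(\partial\Delta)\subset X$ and $f(\infty)=y_0$. It contains $\calH$ as the locus $\alpha=0$. Both are disjoint unions of subspaces $\calV_d\supset\calH_d$, indexed by the degree $d\in\bN^r$.

\subsection{Gram--Schmidt uniformization}
Let $\calG_c$ be the group of smooth maps $g:\Delta\to K$ with $g(\partial\Delta)\subset K_c$ and $g(\infty)=1$. The next lemma is a form of a theorem of Donaldson \cite{Do}.

\begin{lemma}\label{GS}
For each $\alpha\in\Omega^{0,1}(\Delta,\fk)$ there is a unique $g_\alpha\in\calG_c$ that gauges $\alpha$ to zero. It depends continuously on $\alpha$.
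\end{lemma}
\begin{proof}
Extend $\alpha$ to a larger disc. Holomorphic $K$-bundles on a disc are trivial, so some smooth $g:\Delta\to K$ gauges $\alpha$ to zero. By \cite[Chapter 8]{PS}, the loop $g|_{\partial\Delta}$ is a product $hu$, where $h$ extends holomorphically to $\Delta$ and $u$ is a loop in $K_c$ with $u(\infty)=1$. Take $g_\alpha=h^{-1}g$.

A holomorphic map $\Delta\to K$ with boundary in $K_c$ extends by reflection to $\bP^1$, and so is constant. This gives uniqueness.

The derivative at $1$ of $g\mapsto g^{-1}\dbar g$ is the operator $\dbar$ on $\fk$-valued functions that vanish at $\infty$ and have boundary values in $\fk_c$. It is an isomorphism from $C^{n+1,1/2}$ to $C^{n,1/2}$ for every $n$. Continuity follows from the inverse function theorem and translation by $\calG_c$.
\end{proof}

Hence $(\alpha,f)\mapsto(\alpha,g_\alpha f)$ is a homeomorphism
\begin{equation}\label{product}
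\calV_d\simeq\Omega^{0,1}(\Delta,\fk)\times\calH_d,
\end{equation}
and it preserves divisors.

\begin{thm}\label{flow}
There is a continuous family of maps $\phi_s:\calH\to\calH$, for $s\in[0,1]$, with the following properties.
\begin{enumerate}
\item We have $\phi_s(f)=hf$ for a holomorphic map $h:\Delta\to K$ depending on $s$ and $f$.
\item The map $\phi_0$ is the identity, and every $\phi_s$ fixes $\Rat$ pointwise.
\item The image of $\phi_1$ is $\Rat$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a collar of $\partial\Delta$ with projection $q$ to $\partial\Delta$, and a function $\chi$ supported in the collar and equal to $1$ on $\partial\Delta$. For $f\in\calH$ put
\[
u_s=\exp\big(-s\chi\cdot(\xi\circ f\circ q)\big),\qquad \alpha_s=-\dbar u_s\,u_s^{-1},\qquad h=g_{\alpha_s}u_s .
\]
Then $h$ preserves the form $0$, so it is holomorphic, and $h(\infty)=1$. Set $\phi_s(f)=hf$. If $s=0$ or $f\in\Rat$, then $u_s=1$ and $h=1$. By Lemma \ref{orbits}, $u_1f$ maps $\partial\Delta$ to $Y_\bR$. So does $g_{\alpha_1}u_1f$, since $g_{\alpha_1}$ has boundary values in $K_c$.
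\end{proof}

\begin{corollary}\label{models}
The inclusions $\Rat_d\subset\calH_d\subset\calV_d$ are homotopy equivalences. The space $\calV_0$ is contractible.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{flow} and \eqref{product}. A disc in $\calH_0$ lies in $X$, and we may shrink it to the point $\infty$.
\end{proof}

\subsection{Flexibility over the open orbit}
For $x\in X$ the action map $\fk\to T_xY$ is onto. Choose a complex linear right inverse $\rho_x$, smooth in $x$. Suppose that a pair $(\alpha,f)$ satisfies \eqref{equation} in a neighborhood of $f^{-1}(D)$. Then its \emph{correction}
\[
\big(\alpha-\rho_f(\dbar f+\alpha\cdot f),\,f\big)
\]
is a gauged map, which agrees with $(\alpha,f)$ wherever \eqref{equation} already holds. Thus we may deform $\alpha$ and $f$ freely over $X$, and correct afterwards.

Write $z=x+iy$. Call a vertical line in the half-plane $y\geq0$ \emph{good} for $\psi$ if $f$ maps it into $X$.

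\begin{lemma}\label{straighten}
Let $\psi_p$ be a compact family of gauged maps on a vertical half-strip, trivial for $y\geq T$. Let $x=t(p)$ be a continuous family of good lines in the interior of the strip. Then $\psi_p$ is homotopic to a family that is trivial along these lines. The homotopy preserves divisors. It also preserves triviality along any vertical line, outside any vertical strip, and above any height.
\end{lemma}
\begin{proof}
Let $\chi_p(x)$ be a bump function equal to $1$ near $t(p)$, with support so small that all the lines through it are good. For $s\in[0,1]$, take the correction of the pair
\[
(1-s\chi_p)\alpha_p,\qquad f_p\big(z+isT\chi_p(x)\big).
\]
The stated properties can be read off from this formula.
\end{proof}

\section{Fusion}\label{s:fusion}
We now organize gauged maps into a monoid and compute its classifying space. All simplicial spaces are realized by the fat realization $\|\cdot\|$, which preserves levelwise weak equivalences \cite{ERW}.

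\subsection{The monoid $A$}
Let $A$ be the space of pairs $(\ell,\psi)$, where $\ell\geq0$ and $\psi\in\calV$ is trivial outside the box $[0,\ell]\times[0,1]$. Placing boxes side by side makes $A=\bigsqcup A_d$ a topological monoid graded by $\bN^r$.

Fix $d$ and put $n=|d|$. For $\psi\in\calV_d$, let $x_1\leq\dots\leq x_n$ be the real parts of the points of its divisor, repeated with multiplicity. For $I\subset\{1,\dots,n-1\}$ define the open set
\[
U_I=\{\psi\in\calV_d\mid x_k<x_{k+1}\text{ for all }k\in I\}.
\]
If $I=\{k_1<\dots<k_m\}$, let $A_I$ be the disjoint union of the products $A_{d^0}\times\dots\times A_{d^m}$ for which $\sum d^j=d$ and $|d^0|+\dots+|d^{j-1}|=k_j$. Multiplication gives a map $A_I\to U_I$.

\begin{lemma}\label{cut}
The map $A_I\to U_I$ is a weak equivalence. In particular, so is $A_d\to\calV_d$.
\end{lemma}
\begin{proof}
Let $\psi_p$ be a family in $U_I$ parametrized by a closed ball, with a lift to $A_I$ over the boundary sphere. We deform these data until the lift extends.

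Choose a neighborhood of $\infty$ that every $f_p$ maps into $X$, and on which the boundary family is trivial. Inside it, precompose $f_p$ with a homotopy that collapses a smaller neighborhood to $\infty$, cut off $\alpha_p$, and correct. The boundary family does not change, and now all the $\psi_p$ are trivial outside a fixed compact set.

The maps $z\mapsto\lambda z+b$, with $0<\lambda\leq1$ and $b\geq0$, act compatibly on $A_I$ and $U_I$. Using them, we arrange that all the $\psi_p$ are trivial outside one box $[0,\ell]\times[0,1]$. By lengthening the last factor, we may assume that the boundary family has total length $\ell$.

For $k\in I$, the boundary family comes with a line $x=t_k(p)$ along which it is trivial, and $x_k<t_k(p)<x_{k+1}$. These inequalities define an interval, so $t_k$ extends over the ball. Apply Lemma \ref{straighten} to each of these lines. The resulting family is a product, and this gives the lift.
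\end{proof}

\subsection{The classifying space}
Let $\Phi$ be the space of continuous paths $\gamma:[0,1]\to Y$ with $\gamma(0)\in X$ and $\gamma(1)=y_0$. It is connected because $Y$ is simply connected. Let $\calC$ be its Moore loop space, based at the constant path. Restricting $f$ to vertical segments defines a homomorphism $A\to\calC$.

\begin{prop}\label{scanning}
The map $BA\to B\calC$ is a weak equivalence.
\end{prop}
\begin{proof}
There is a weak equivalence $B\calC\to\Phi$ \cite[Lemma 15.4]{May1}. It sends loops of lengths $\ell_1,\dots,\ell_p$, with barycentric coordinates $u_0,\dots,u_p$, to the value of their product at the time $\sum u_j(\ell_1+\dots+\ell_j)$. We show that the composite $e:BA\to\Phi$ is a weak equivalence.

Let $\Psi_\epsilon$ be the space of gauged maps on $[-\epsilon,\epsilon]\times[0,1]$ that are trivial along the top edge and map the bottom edge into $X$. We extend them trivially upwards. Restriction to $x=0$ is a map $\Psi_\epsilon\to\Phi$.

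\smallskip
\emph{Step 1: comparison of $\Psi_\epsilon$ with $BA$.}
Fix $0<\epsilon'\leq\epsilon$. Let $N_p$ be the space of $\psi\in\Psi_\epsilon$ together with good lines $t_0\leq\dots\leq t_p$ in $(-\epsilon',\epsilon')$. Let $N'_p\subset N_p$ be the subspace where $\psi$ is trivial along these lines. Cutting along the lines gives $N'_p\to A^p$. We claim that the maps
\begin{equation}\label{zigzag}
BA\longleftarrow\|N'\|\longrightarrow\|N\|\longrightarrow\Psi_\epsilon
\end{equation}
are weak equivalences.

Translate the two outer pieces of an element of $N'_p$ out of the rectangle. This shows that $N'_p$ is equivalent to the subspace of $A^p$ of total length less than $2\epsilon'$. By rescaling, that subspace is equivalent to $A^p$. The inclusion $N'_p\subset N_p$ is a weak equivalence by Lemma \ref{straighten}.

The divisor of $\psi$ is discrete and stays away from the horizontal edges, so good lines exist. Hence the open sets $O_t=\{\psi\mid t\text{ is good}\}$ cover $\Psi_\epsilon$. Let $O$ be an open subset of some $O_t$. Over $O$, the poset of good lines has continuous self-maps
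\[
t'\ \leq\ \max(t',t)\ \geq\ t .
\]
So the preimage of $O$ in $\|N\|$ is homotopy equivalent to $O$. A map that is a weak equivalence over every finite intersection of members of an open cover is a weak equivalence \cite[Corollary 1.4]{May2}. This proves the claim.

The diagram \eqref{zigzag} is compatible with restriction from $\epsilon$ to $\epsilon'$. Thus $\Psi_\epsilon\to\Psi_{\epsilon'}$ is a weak equivalence. Moreover, the two maps $\|N'\|\to\Phi$ obtained from \eqref{zigzag} are the restrictions to the lines $x=\sum u_jt_j$ and $x=0$, so they are homotopic. It remains to show that $\Psi_\epsilon\to\Phi$ is a weak equivalence, and in doing so we may decrease $\epsilon$ at will.

\smallskip
\emph{Step 2: gauging to a holomorphic map.}
Let $\gamma_p$ be a family in $\Phi$ parametrized by a ball, with a lift $(\alpha_p,f_p)\in\Psi_\epsilon$ over the boundary sphere. Choose $\delta>0$ so that $\gamma_p(y)\in X$ whenever $y\notin(3\delta,1-3\delta)$.

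Cut $\alpha_p$ off near the vertical edges and apply Lemma \ref{GS}. After decreasing $\epsilon$, we obtain a family $g_p$ that gauges $\alpha_p$ to zero, and we normalize it by $g_p(i)=1$. Choose $\tau(y)\in[0,1]$ equal to $1$ for $y\leq1-\delta$ and to $0$ near $y=1$. The gauge transformations
\[
z\mapsto g_p\big(i+s\tau(y)(z-i)\big),\qquad s\in[0,1],
\]
give a homotopy in $\Psi_\epsilon$. We insert it in a collar of the ball. So we may assume that $\alpha_p=0$ for $y\leq1-\delta$. We may also assume that the family is radially constant on a collar, and hence lifted there.

\smallskip
\emph{Step 3: extending the lift.}
Embed $Y$ real analytically in a Euclidean space, with an analytic tubular retraction $\varpi$. Put $J=[2\delta,1-2\delta]$. Approximate $\gamma_p$ uniformly by a continuous family of smooth Euclidean paths $\gamma'_p$, equal to $y_0$ near $1$ and polynomial of bounded degree near $J$. Let $\lambda(p)$ be a cutoff supported in the collar and equal to $1$ on the boundary. For small $\epsilon$, define
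\[
E_p(x+iy)=\varpi\big(\lambda f_p(x+iy)+(1-\lambda)\gamma'_p(y)\big).
\]
The paths $E_p(iy)$ form a family in $\Phi$, homotopic to $\gamma_p$ relative to the boundary. They lie in $X$ for $y\notin(3\delta,1-3\delta)$ if the approximation is close enough. They are real analytic near $J$, uniformly in $p$, so they extend to holomorphic maps $h_p$ on a fixed neighborhood of $iJ$.

Let $\kappa(y)$ be a cutoff supported in $J$ and equal to $1$ near $[3\delta,1-3\delta]$. Put
\[
F_p=\varpi\big(\kappa h_p+(1-\kappa)E_p\big).
\]
For small $\epsilon$, this map is holomorphic near $F_p^{-1}(D)$, where $\lambda\alpha_p$ vanishes. The correction of $(\lambda\alpha_p,F_p)$ lies in $\Psi_\epsilon$ and restricts to $E_p(iy)$ on the line $x=0$. On the boundary sphere it equals $(\alpha_p,f_p)$. This is the required lift.
\end{proof}

\section{Vanishing of bar homology}\label{s:bar}
In this section the estimate of Lemma \ref{contact} is turned into a vanishing line for $A$.

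Since $A_0$ is weakly contractible, $A$ is weakly equivalent to its submonoid $\{1\}\sqcup\bigsqcup_{d\neq0}A_d$. Let $\bA$ be the algebra of normalized singular chains on this submonoid. It is a dg algebra with an additional grading by $\bN^r$, which we call the \emph{weight}. Its weight zero part is $\bZ$, and projection to it is an augmentation. The \emph{total weight} of an element of weight $d$ is $|d|$. Put
\[
H=H_*(\bA)=H_*(A),\qquad R=H_0(A),
\]
and let $R_+\subset R$ be the ideal of nonzero weights.

\begin{prop}\label{bar}
\begin{enumerate}
\item The group $\Tor_j^{\bA}(\bZ,\bZ)$ is concentrated in total weights at most $j/c$.
\item The monoid $\pi_0(A)$ is generated by its elements of total weight one.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $d\neq0$. Let $Z_d\subset\calV_d$ be the closed subset where the whole divisor lies on one vertical line. Its complement is the union of the $U_{\{k\}}$.

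By the Eilenberg--Zilber theorem, the weight $d$ part of the reduced bar complex of $\bA$ is the total complex of the cube $I\mapsto C_*(A_I)$, shifted by one. By Lemma \ref{cut}, we may replace this cube by $I\mapsto C_*(U_I)$. Mayer--Vietoris then gives
\[
\Tor_j^{\bA}(\bZ,\bZ)_d\simeq H_{j-1}(\calV_d,\calV_d\setminus Z_d).
\]
For (1), it therefore suffices to move a family parametrized by a $j$-dimensional ball off $Z_d$, by an arbitrarily small homotopy, whenever $j+1<c|d|$. For (2), it suffices to do so when $j=0$ and $|d|\geq2$, for then every component of $A_d$ contains a nontrivial product.

By \eqref{product} we may take the family $f_p$ in $\calH_d$. This space is a Fr\'echet manifold, and we may assume that the family is smooth in $p$. Consider the perturbations
\[
f_{p,Q}(z)=\exp(Q(z))f_p(z),\qquad Q(z)=\sum_{n=1}^{|d|}Q_n(z+i)^{-n},\quad Q_n\in\fg.
\]
They lie in $\calH_d$ when $Q$ is small.

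Suppose that $f_{p,Q}\in Z_d$. Its divisor consists of distinct points $z_1,\dots,z_m$ on a vertical line, with multiplicities $k_1,\dots,k_m$ adding up to $|d|$. For fixed $m$, such configurations form a manifold of real dimension $m+1$. Taking jets at these points gives a map
\[
(p,z_1,\dots,z_m,Q)\longmapsto\prod_lJ_{k_l-1}(Y).
\]
It is a submersion in the variable $Q$, by Hermite interpolation and the transitivity of $G$ on $Y$. The subset $\prod_lJ_{k_l-1}(D)$ is a finite union of submanifolds of real codimension at least $2\sum\nu(k_l)$. So the values of $Q$ for which this subset is met have measure zero, provided that
\begin{equation}\label{count}
j+m+1<2\sum_l\nu(k_l).
\end{equation}
By Lemma \ref{contact} we have $2\sum\nu(k_l)-m\geq\sum\nu(k_l)\geq c|d|$. Thus \eqref{count} holds if $j+1<c|d|$. It also holds if $j=0$ and $|d|\geq2$, because then either $m\geq2$, or $m=1$ and $\nu(k_1)\geq2$. There are finitely many choices of $(k_l)$, so almost every small $Q$ will do.
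\end{proof}

\section{Central elements}\label{s:central}
We next determine how far $H$ is from being commutative, and construct enough central elements at the level of chains.

The group $M$ acts on $A$ by constant gauge transformations. Hence $\pi$ acts on $H$ by ring automorphisms that preserve weights. Taking the boundary loop and applying $\pi_1(X)\to\pi_0(M)$ defines the \emph{monodromy}
\[
\mu:\pi_0(A)\to\pi .
\]
Since $\pi$ is abelian, $\mu$ is multiplicative and $\pi$-invariant.

\subsection{Stacking}
Every component of $A$ contains an element $a=(\ell_a,\psi_a)$, with $\ell_a>0$, such that
\begin{equation}\label{normal}
\psi_a=k\cdot(0,y_0)\quad\text{near the real axis}.
\end{equation}
Here $k=k(x)$ is a smooth function $\bR\to K$, equal to $1$ for $x\leq0$ and to a constant $m\in M$ for $x\geq\ell_a$. To arrange this, first make $f$ independent of $y$ near the axis, where it takes values in $X$. Then lift $f|_\bR$ to a path $k$ in $K$, interpolate $\alpha$, and correct. The element $m$ represents $\mu(a)$. If $\mu(a)=1$, we can multiply $k$ on the right by a path in $M$ and so take $m=1$.

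Let $\psi$ be a gauged map on the upper half-plane that is trivial for $y\geq h$. We \emph{stack} $a$ on it by setting
\[
a*_h\psi=\begin{cases}k\cdot\psi&\text{for }y\leq h,\\ \psi_a(z-ih)&\text{for }y\geq h.\end{cases}
\]
By \eqref{normal}, this is a smooth gauged map.

\begin{lemma}\label{commute}
For $a\in\pi_0(A)$ and $v\in H$, we have $v\,a=a\,(\mu(a)v)$.
\end{lemma}
\begin{proof}
Represent $v$ by a compact family $\psi_p$ in $A$, and consider the families $a*_1\psi_p(z-s)$ in $\calV$, for $s\in\bR$. When $s\ll0$ we see $\psi_p$ to the left of $a*_1(0,y_0)$. When $s\gg0$ we see $m\psi_p$ to its right. Finally, $a*_1(0,y_0)$ is joined to $\psi_a$ by the path $a*_h(0,y_0)$, $0\leq h\leq1$. The lemma follows, since $A\to\calV$ is a weak equivalence.
\end{proof}

\begin{lemma}\label{bimodule}
Let $a\in\pi_0(A)$ satisfy $\mu(a)=1$. In the derived category of weight graded $\bA$-bimodules, there is an endomorphism of $\bA$, raising weights by the weight of $a$, which sends $1\in H$ to $a$.
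\end{lemma}
\begin{proof}
Choose a representative as in \eqref{normal}, with $m=1$. Let $A^+$ be the space of triples $(\ell,h,\psi)$, with $h\geq1$ and $\psi\in\calV$ trivial outside $[0,\ell]\times[0,h]$. Let $W$ be the space of $(\ell,s,h,\psi)$, with $0\leq s\leq\ell-\ell_a$, $h\geq1$ and $\psi\in\calV$ trivial outside
\[
\big([0,\ell]\times[0,1]\big)\cup\big([s,s+\ell_a]\times[0,h]\big).
\]
The monoid $A$ acts on both spaces from the left and right, by juxtaposition, without changing $h$. There are evident maps of two-sided $A$-spaces
\[
A\longrightarrow A^+\longleftarrow W.
\]
All three spaces map to $\calV$ by weak equivalences. Indeed, the proof of Lemma \ref{cut} applies: rescaling brings a compact family inside a fixed box of height one, and the auxiliary parameters can then be chosen in a convex set.

Define $W\to W$ by stacking $a$, translated by $s$, at height $h$, and replacing $h$ by $h+1$. As $k=1$ outside $[0,\ell_a]$, this changes nothing outside the strip $s\leq x\leq s+\ell_a$. So it commutes strictly with both actions of $A$. It sends the component of weight zero to that of $a$. Now take chains.
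\end{proof}

\subsection{The generators}
Put $\Lambda_i=\pi_0(A_{e_i})$ and $\Lambda=\bigsqcup_i\Lambda_i$. By Proposition \ref{bar}, the set $\Lambda$ generates the ring $R$.

\begin{lemma}\label{labels}
Each $\Lambda_i$ is a single $\pi$-orbit. The monodromy takes a constant value $\mu_i$ on it, and the elements $\mu_1,\dots,\mu_r$ generate $\pi$.
\end{lemma}
\begin{proof}
Drop the condition at $\infty$ from the definition of $\calH_{e_i}$. Evaluation at $\infty$ identifies the resulting space with $K\times_M\calH_{e_i}$. It consists of discs that meet $D$ once, transversally, at a smooth point lying on $D_i$. Such a disc can be shrunk towards the intersection point, and then made linear in a chart adapted to $D$. Since $D_i$ is irreducible, this space is nonempty and connected. So $\pi$ is transitive on $\pi_0(\calH_{e_i})=\Lambda_i$, and the invariant function $\mu$ is constant there.

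The map $\pi_1(X)\to\pi$ is onto because $K$ is connected. The group $\pi_1(X)$ is normally generated by meridians of the $D_i$, because $Y$ is simply connected. As $\pi$ is abelian, it is generated by the $\mu_i$.
\end{proof}

In particular $\Lambda$ is finite. For $a\in\Lambda$, put $\mathsf x_a=a^2\in R$.

\begin{prop}\label{central}
\begin{enumerate}
\item Each $\mathsf x_a$ is central in $H$, and is induced by a derived bimodule endomorphism of $\bA$.
\item The ideal generated by the $\mathsf x_a$ contains a power of $R_+$.
\item Choose $a_i\in\Lambda_i$ for each $i$, and put $\mathsf u=\mathsf x_{a_1}\cdots\mathsf x_{a_r}$. Then every $b\in\Lambda$ is invertible in $R[\mathsf u^{-1}]$. In particular, a power of $\mathsf u$ lies in $\mathsf x_bR$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\pi$ has exponent two, $\mu(\mathsf x_a)=1$. Part (1) follows from Lemmas \ref{commute} and \ref{bimodule}.

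A word of length greater than $|\Lambda|$ in the generators contains a subword $ava$. By Lemma \ref{commute}, this subword equals $\mathsf x_a(\mu(a)v)$. Part (2) follows.

In $R[\mathsf u^{-1}]$, each $a_i$ is invertible, and $a_i^{-1}ba_i=\mu_ib$. So the set of invertible elements of $\Lambda$ is stable under every $\mu_i$, and hence under $\pi$. It meets each orbit $\Lambda_i$, so it is all of $\Lambda$.
\end{proof}

\section{Segal's theorem}\label{s:stability}
In this last section we deduce homological stability from Propositions \ref{bar} and \ref{central}, and identify the stable homology.

\subsection{Cones}
Let $C$ be a weight graded left dg module over $\bA$. Tensoring it with the bimodule endomorphism of Proposition \ref{central} gives an endomorphism of $C$, which acts on homology by $\mathsf x_b$. Denote its cone by $C/\mathsf x_b$, and iterated cones by $C/(\mathsf x_{b_1},\dots,\mathsf x_{b_n})$.

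The long exact sequence has two consequences. First, $\mathsf x_b^2$ kills $H_*(C/\mathsf x_b)$. Second, if an element of $R$ kills $H_*(C)$, then its square kills $H_*(C/\mathsf x_b)$.

\begin{lemma}\label{resolution}
The right $\bA$-module $\bZ$ has a semifree resolution whose generators of degree $p\geq0$ span a group $V_p$ concentrated in total weights at most $p/c$. Moreover $V_0=\bZ$, and the differential maps $V_1$ to a generating set of the right ideal $R_+$.
\end{lemma}
\begin{proof}
Start with $F_0=\bA\to\bZ$. Suppose that $F_p\to\bZ$ has been built from $V_0,\dots,V_p$, and that its cone $Q$ has no homology in degrees at most $p$. Then
\[
H_{p+1}(Q)\otimes_R\bZ=H_{p+1}(Q\otimes^L_\bA\bZ).
\]
The right hand side is an extension of a subquotient of $V_p$ by a quotient of $\Tor^\bA_{p+1}(\bZ,\bZ)$. So it lies in total weights at most $(p+1)/c$. By the graded Nakayama lemma, $H_{p+1}(Q)$ is generated in those weights. Attach cells of degree $p+1$ along a generating set. For $p=0$, note that $H_1(Q)=R_+$.
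\end{proof}

\begin{lemma}\label{complete}
Let $C=\bA/(\mathsf x_{b_1},\dots,\mathsf x_{b_n})$, where every element of $\Lambda$ occurs among the $b_l$. Then there are $c_1,c_2\geq0$ such that $H_j(C)$ is concentrated in total weights at most $c_1j+c_2$.
\end{lemma}
\begin{proof}
A power of each $\mathsf x_b$ kills $H_*(C)$. By Proposition \ref{central}(2), there is an $N$ such that $R_+^N$ kills $H_*(C)$. Also $\bZ\otimes^L_\bA C$ is built from finitely many shifts of $\bZ$, so its total weights are bounded by some $w\geq0$.

Lemma \ref{resolution} gives a first quadrant spectral sequence
\[
E^1_{p,q}=V_p\otimes H_q(C)\ \Longrightarrow\ H_{p+q}(\bZ\otimes^L_\bA C),
\]
with $E^2_{0,j}=H_j(C)/R_+H_j(C)$. Let $w_j$ be the supremum of the total weights of $H_j(C)$. A class in $E^2_{0,j}$ of total weight greater than $w$ must be killed by differentials from the groups $E^p_{p,j-p+1}$ with $p\geq2$. Since $R$ is generated in total weight one, we obtain
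\[
w_j\leq N+\max\Big(w,\ \max_{2\leq p\leq j+1}\big(w_{j-p+1}+p/c\big)\Big).
\]
For $p\geq2$ we have $N+p/c\leq(N+2/c)(p-1)$. By induction, $w_j\leq(N+2/c)j+N+w$.
\end{proof}

\subsection{Stability}
\begin{prop}\label{stable}
There are constants $C_1,C_2$ such that, for every $i$ and every $a\in\Lambda_i$, the map
\[
\mathsf x_a:H_j(A_d)\to H_j(A_{d+2e_i})
\]
is an isomorphism whenever $\min_kd_k\geq C_1j+C_2$.
\end{prop}
\begin{proof}
Fix $a$. For a list $T$ of distinct elements of $\Lambda$, let $C_T$ be obtained from $\bA/\mathsf x_a$ by taking the cones of the $\mathsf x_b$, $b\in T$, in order. Call $T$ complete if it contains all of $\Lambda$. Choose $c_1,c_2$ as in Lemma \ref{complete}, valid for all the finitely many complete lists. We prove two claims by descending induction on the length $|T|$.

\smallskip
\emph{Claim 1. If $T\supset\Lambda_k$, then $H_j(C_T)_d=0$ whenever $d_k>c_1j+c_2$.}

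For complete $T$ this is Lemma \ref{complete}. Otherwise choose $b\notin T$, so that $b\in\Lambda_l$ for some $l\neq k$. The claim for the list $(T,b)$ shows that
\[
\mathsf x_b:H_j(C_T)_{d-2e_l}\to H_j(C_T)_d
\]
is onto. The $k$-th coordinate is unchanged, so we may repeat this until the $l$-th coordinate is negative. The source is then zero.

\smallskip
\emph{Claim 2. We have $H_j(C_T)_d=0$ whenever $\min_kd_k>c_1(j+|\Lambda|-|T|)+c_2$.}

If $T$ contains some $\Lambda_k$, this follows from Claim 1. Otherwise choose $a_k\in\Lambda_k\setminus T$ for every $k$. By the claim for $(T,a_k)$ in degree $j+1$, each $\mathsf x_{a_k}$ is injective on $H_j(C_T)_d$ for all $d$ in the stated range. This range is preserved when $d$ increases. Hence every power of $\mathsf u=\prod_k\mathsf x_{a_k}$ is injective there.

On the other hand, a power of $\mathsf u$ lies in $\mathsf x_aR$, by Proposition \ref{central}(3). So a power of $\mathsf u$ kills $H_*(\bA/\mathsf x_a)$, and therefore a power of $\mathsf u$ kills $H_*(C_T)$. The claim follows.

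\smallskip
Now apply Claim 2 to the empty list, in degrees $j$ and $j+1$. Take the largest of the constants obtained for the finitely many $a$.
\end{proof}

\subsection{The stable homology}
\begin{thm}\label{main}
With $C_1,C_2$ as in Proposition \ref{stable}, the map $H_j(\Rat_d)\to H_j(\Map_d)$ is an isomorphism whenever $\min_id_i\geq C_1j+C_2$.
\end{thm}
\begin{proof}
Let $\Map^X$ be the space of continuous maps $(\Delta,\partial\Delta,\infty)\to(Y,X,y_0)$. Forgetting $\alpha$ gives a commutative diagram
\[
\xymatrix{
\Rat_d\ar[r]\ar[d]&\calV_d\ar[d]&A_d\ar[l]\ar[d]\\
\Map_d\ar[r]&\Map^X_d&\calC_d\ar[l]
}
\]
The upper arrows are weak equivalences by Corollary \ref{models} and Lemma \ref{cut}. The lower left arrow is one because $X$ retracts onto $Y_\bR$. The lower right arrow is the usual identification of a Moore loop space with a space of maps of triples. So it is enough to treat $A_d\to\calC_d$.

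Choose $\mathsf u$ as in Proposition \ref{central}(3), and a point of $A$ representing it. Let $A_\infty$ and $\calC_\infty$ be the mapping telescopes of right multiplication by this point. Both are graded by $\bZ^r$, compatibly with the inclusions of $A$ and $\calC$. As $\calC$ is grouplike, $\calC\to\calC_\infty$ is a weak equivalence.

We have $H_*(A_\infty)=H[\mathsf u^{-1}]$. By Propositions \ref{bar}(2) and \ref{central}(3), every element of $A$ acts on $A_\infty$ from the left by a homology isomorphism. We now use the theorem of McDuff and Segal \cite[Proposition 2]{MS}, see also \cite[\S6]{ERW}: if a topological monoid acts on a space by homology isomorphisms, then the space maps by a homology isomorphism to the homotopy fiber of the projection from the Borel construction to the classifying space.

The Borel constructions of $A_\infty$ and $\calC_\infty$ are telescopes of contractible spaces. Their bases $BA$ and $B\calC$ are weakly equivalent, by Proposition \ref{scanning}. Hence $A_\infty\to\calC_\infty$ is a homology isomorphism. In weight $d$, this says that
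\[
\varinjlim_{\mathsf u}\,H_j\big(A_{d+2n(1,\dots,1)}\big)\simeq H_j(\calC_d).
\]
In the stated range, every map in this direct system is an isomorphism, by Proposition \ref{stable}. The theorem follows.
\end{proof}

\begin{corollary}
After increasing $C_2$, the same statement holds for the spaces of maps with no condition at $\infty$.
\end{corollary}
\begin{proof}
These spaces are the bundles $K_c\times_{M_c}\Rat_d$ and $K_c\times_{M_c}\Map_d$ over $Y_\bR$. Compare their Serre spectral sequences.
\end{proof}

\end{document}
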